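# Sharp Moser–Trudinger–Adams inequalities under a lower Ricci bound: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every complete Riemannian manifold with Ricci curvature bounded below, we determine exactly for which exponents the Moser–Trudinger and Adams inequalities hold, endpoint included. The answer is a single Dini condition on the volumes of balls, and it is the same for every order of differentiation. No injectivity radius or upper curvature bound is assumed. In particular, a lower Ricci bound and a positive injectivity radius give the critical Adams inequalities of all orders. Without the injectivity radius bound, the critical inequality can fail while all subcritical ones hold. Under nonnegative Ricci curvature we prove the sharp exact-growth inequality in all orders, including a range left open by Fontana, Morpurgo and Qin.

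## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$ without boundary. Let $L=-\Delta$, let $V(x,r)$ be the volume of $B(x,r)$, and let $b_n$ be the volume of the Euclidean unit ball. Put
$$\Theta_x(r)=\frac{V(x,r)}{b_nr^n}.$$

For an integer $1\le m<n$, write $m=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set
$$k=j+\varepsilon,\qquad \nabla^m=\nabla^\varepsilon L^j,\qquad p=\frac nm,\qquad q=\frac n{n-m},\qquad \gamma=q-1 .$$
The sharp Euclidean exponent of Moser [M] and Adams [A] is
$$\beta_{n,m}=\frac1{b_nc_m^q},\qquad c_m=\frac{\Gamma((n-m+\varepsilon)/2)}{2^m\pi^{n/2}\Gamma(k)}.$$
Let $\Phi(t)=\sum_{i\ge p-1}t^i/i!$. For $\theta,\tau>0$ define
$$S_m(\theta,\tau)=\sup\Big\{\int_M\Phi\big(\theta^\gamma\beta_{n,m}|u|^q\big):\ u\in C_c^\infty(M),\ \|\nabla^mu\|_p^p+\tau\|u\|_p^p\le1\Big\}.$$
By Fatou's lemma the supremum is unchanged on the closure of $C_c^\infty(M)$ in this norm. For $m=1$ the closure is $W^{1,n}(M)$.

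Yang [Y] asked which complete manifolds support such inequalities, which geometric hypotheses suffice, and whether these hypotheses are necessary.

### Previous results

The critical inequality ($\theta=1$) is due to Fontana [F] on closed manifolds. On $\mathbb R^n$ it is due to Ruf [R] and Li–Ruf [LR] for $m=1$, and to Fontana–Morpurgo [FM] for general $m$. For noncompact manifolds with Ricci curvature bounded below, the best results I know are the following.

* Assuming positive injectivity radius, Yang [Y] proved the case $m=1$, $\theta<1$, for large $\tau$. For higher $m$ he obtained a small exponent, assuming also bounds on the Ricci tensor and $m-1$ of its derivatives.
* Kristály [K] showed that the case $m=1$ holds for *some* exponent if and only if $\inf_xV(x,1)>0$.
* Assuming positive injectivity radius, the critical inequality is known for $m=1$ (Li–Lu [LL]) and for $m=1,2$ (Morpurgo–Qin [MQ2]).
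* Fontana–Morpurgo–Qin [FMQ] proved the critical inequality for all $m$. They assume $\mathrm{Ric}\ge0$, Euclidean volume growth, positive injectivity radius, and bounds on the curvature tensor and one or two of its derivatives.
* For $m=1$ and positive Cheeger constant, Bronstein [B] related the exponent to the small-volume isoperimetric ratio. By [APPS] this ratio is the number $\theta_*$ below. See the remark in Section 7 about the endpoint.

### New results

Define
$$D(\theta)=\sup_{x\in M}\int_0^1\big(\theta-\Theta_x(r)\big)_+\frac{dr}r,$$
$$\Lambda(x,r)=n\int_r^1\Big[\Big(\frac{\theta}{\Theta_x(\rho)}\Big)^\gamma-1\Big]\frac{d\rho}\rho,\qquad \Lambda=\sup_{x\in M,\ 0<r\le1}\Lambda(x,r)\in[0,\infty].$$

**Theorem 1.** *Suppose the Ricci curvature of $M$ is bounded below. For all $1\le m<n$ and $\theta,\tau>0$,*
$$S_m(\theta,\tau)<\infty\quad\Longleftrightarrow\quad D(\theta)<\infty .$$
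*Moreover, if $\mathrm{Ric}\ge-(n-1)$ and $V(x,1)\ge v>0$ for all $x$, then*
$$C^{-1}e^{\Lambda}\le S_m(\theta,\tau)\le Ce^{\Lambda},\qquad C=C(n,v,\theta,\tau).\tag{1.1}$$

**Corollary 2.** *Suppose the Ricci curvature is bounded below, and let $\theta_*=\lim_{r\to0}\inf_x\Theta_x(r)\in[0,1]$.*

1. *The best exponent is $\theta_*^\gamma\beta_{n,m}$. That is, $S_m(\theta,\tau)$ is finite for $\theta<\theta_*$ and infinite for $\theta>\theta_*$.*
2. *If $\theta_*>0$, the inequality at $\theta=\theta_*$ holds either for all $m,\tau$ or for none.*
3. *If the injectivity radius is positive, then $S_m(1,\tau)<\infty$ for all $1\le m<n$ and $\tau>0$.*

Part 1 also holds for the norm $\|\nabla^mu\|_p+\tau\|u\|_p$, which [Y] uses for $m=1$. This follows from $a^p+b^p\le(a+b)^p\le(1+\delta)a^p+C_\delta b^p$. The endpoint criterion refers to the norm defining $S_m$.

Both alternatives in part 2 occur.

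**Theorem 3.** *Let $X=\mathbb R^n$ or $\mathbb H^n$, and let $\theta_0\in(0,1]$. There are two complete metrics, bi-Lipschitz to that of $X$, with sectional curvature bounded below, injectivity radius zero and $\theta_*=\theta_0$, such that $D(\theta_0)$ is finite for one and infinite for the other.*

If $M$ is noncompact with $\mathrm{Ric}\ge0$, put $\mathrm{AVR}=\lim_{r\to\infty}\Theta_x(r)$. The natural scale-invariant inequality in this setting is the exact-growth inequality, introduced on $\mathbb R^2$ in [IMN].

**Theorem 4.** *Let $M$ be noncompact with $\mathrm{Ric}\ge0$, let $1\le m<n$ and $\theta>0$. The inequality*
$$\int_M\frac{\Phi(\theta^\gamma\beta_{n,m}|u|^q)}{1+|u|^q}\le C\|u\|_p^p\qquad(u\in C_c^\infty(M),\ \|\nabla^mu\|_p\le1)\tag{1.2}$$
*holds for some $C$ if and only if $\theta\le\mathrm{AVR}$. For $\theta=\mathrm{AVR}$, the power $q$ in the denominator cannot be lowered.*

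In [FMQ], (1.2) is proved for even $m$ and for odd $m\le n/2$, and the case of odd $m>n/2$ is left open. Sharpness is proved there for $m\le2$, for even $m<n/2$ and for odd $m<n/2+1$.

**Method.** Adams's method uses pointwise asymptotics of a Riesz kernel. A lower Ricci bound does not give these uniformly. We show instead that the kernel equals the Euclidean kernel divided by $\Theta_x(d(x,y))$, up to an error whose $L^1$ size is *summable over all scales* (Proposition 6). Such an error changes the exponential integral only by a bounded factor.

## 2. Preliminaries

Rescaling the metric preserves $\|\nabla^mu\|_p$ and the finiteness of $D(\theta)$. It only changes $\tau$ and multiplies $S_m$ by a constant. So we assume $\mathrm{Ric}\ge-(n-1)$, and we write $\beta=\theta^\gamma\beta_{n,m}$.

Let $\widetilde\Theta_x(r)$ be $V(x,r)$ divided by the volume of an $r$-ball in $\mathbb H^n$. By Bishop–Gromov, $\widetilde\Theta_x$ is nonincreasing, $\widetilde\Theta_x(0+)=1$, and $\partial_rV(x,r)\le nb_nr^{n-1}e^{(n-1)r}$. Also $0\le\Theta_x-\widetilde\Theta_x\le Cr^2$ on $(0,1]$.

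Let $P_t=e^{-tL}$, with kernel $h_t$. For $0<t\le1$, $a,b\in\{0,1\}$ and integers $i\ge0$,
$$|\nabla_x^a\nabla_y^bL^ih_t(x,y)|\le C_{n,i}\,t^{-i-(a+b)/2}\,V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}.\tag{2.1}$$
The bounds on $h_t$, its time derivatives and its gradient follow from [LY, G]. The mixed bounds follow from these by the semigroup law.

By (2.1), volume comparison and $L^2$-contractivity,
$$|\nabla^aP_tF(z)|\le C\min(t,1)^{-a/2-n/4}\,V(z,1)^{-1/2}\|F\|_2 .$$
Let $\Xi$ be a bounded, rapidly decreasing function on $[0,\infty)$. Factoring $(1+L)^{-n}=\Gamma(n)^{-1}\int_0^\infty t^{n-1}e^{-t}P_t\,dt$ out of $\Xi(L)$ gives
$$|\nabla^a\Xi(L)F(z)|\le C_{n,\Xi}\,V(z,1)^{-1/2}\|F\|_2,\qquad a=0,1.\tag{2.2}$$

**From here to the end of Section 5, assume $V(x,1)\ge v>0$ for all $x$.** The constants $c$, $C$ and $O(1)$ depend only on $n,v,\theta,\tau$.

Then $c\le\Theta_x\le C$ on $(0,1]$, and $\Theta_x$ has total variation at most $C$ there. By duality, $(1+L)^{-n}$ maps $L^1$ to $L^2$. Hence (2.2) also gives
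$$\|\nabla^a\Xi(L)F\|_\infty\le C_\Xi\|F\|_1 .\tag{2.3}$$

Write $G_t(x,y)=t^{-n/2}e^{-c\,d(x,y)^2/t}$, where $c$ may decrease from line to line. For $t\le1$,
$$\int_MG_t(z,y)\,d(x,y)^{-m}dy\le C\big(d(x,z)+\sqrt t\big)^{-m}.\tag{2.4}$$
To see this, put $\rho=d(x,z)+\sqrt t$. Outside $B(x,\rho/4)$, use $\int G_t\le C$. Inside it, use $G_t(z,y)\le Ct^{-n/2}e^{-c\rho^2/t}$ and $\int_{B(x,\rho/4)}d(x,y)^{-m}dy\le C\rho^{n-m}e^{C\rho}$.

## 3. Kernel estimates summed over scales

Fix $x$ and write $d=d(x,\cdot)$ and $\Theta=\Theta_x$. Set
$$Z_t=(4\pi t)^{-n/2}e^{-d^2/4t},\qquad N(t)=\int_MZ_t,\qquad Q_t=\frac{Z_t}{N(t)}.$$
Then $c\le N\le C$ on $(0,2]$, and $N(0+)=1$.

**Proposition 5.**
$$\int_0^1t^{k}\int_M\big|\nabla^\varepsilon\big(h_t(x,\cdot)-Q_t\big)\big|\,d^{-m}\,dy\,\frac{dt}t\le C.$$

The comparison of $h_t$ with a transplanted Gaussian by Duhamel's formula comes from Cheeger–Yau [CY]; see also [DW]. Summing the drops of a monotone quantity over scales is in the spirit of [CN]. The point of dividing by $N(t)$ is that the Duhamel source then has mean zero.

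*Proof.* **Step 1: the defect has finite total mass.** Let $\sigma=2n-\Delta d^2$ as a distribution. Laplacian comparison gives
$$\Delta d^2\le2+2(n-1)d\coth d\le2n+2(n-1)d.$$
So $\sigma$ is a Radon measure, smooth near $x$, with $\sigma\ge-2(n-1)d$. Testing against a Lipschitz cutoff gives $|\sigma|(B(x,R))\le Ce^{CR}$. This justifies the integrations by parts against Gaussians below.

Since $|\nabla d|=1$ almost everywhere,
$$(\partial_t-\Delta)Z_t=-\mu_t,\qquad\mu_t:=\frac{Z_t}{4t}\,\sigma,\qquad N'(t)=-\mu_t(M).$$
The negative part of $\mu_t$ has mass at most $Ct^{-1/2}$. Therefore $|\mu_t|(M)\le-N'(t)+Ct^{-1/2}$, and
$$\int_0^2|\mu_t|(M)\,dt\le C,\qquad\int_{B(x,1)}d^{-n}\,d|\sigma|\le C.\tag{3.1}$$
The second bound follows from the first, because $\int_0^1Z_t\,dt/t\ge c\,d^{-n}$ for $d\le1$.

Now let
$$\nu_t=(\partial_t-\Delta)Q_t=-\frac{\mu_t}{N}-\frac{N'Z_t}{N^2},\qquad \mathcal A(t)=\int_M\Big(1+\frac d{\sqrt t}+\Big(\frac{\sqrt t}d\Big)^m\Big)\,d|\nu_t|.$$
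Then $\nu_t(M)=0$. We claim that
$$\int_0^1\mathcal A(t)\,dt\le C.\tag{3.2}$$
The second term of $\nu_t$ contributes at most $C|N'(t)|\le C|\mu_t|(M)$ to $\mathcal A(t)$. For the first term, combine (3.1) with three facts:

* $(1+d/\sqrt t)Z_t\le CZ_{2t}$;
* $(\sqrt t/d)^m\le1$ where $d\ge1$;
* $\int_0^\infty(\sqrt t/d)^mZ_t\,dt/t=Cd^{-n}$, since $m<n$.

This proves (3.2).

**Step 2: Duhamel's formula.** For $\zeta\in C_c^\infty(M)$, differentiate $s\mapsto\int Q_sP_{t-s}\zeta$ and use $Q_s\to\delta_x$ as $s\to0$. This gives
$$Q_t-h_t(x,\cdot)=\int_0^tP_{t-s}\nu_s\,ds.$$
Put $J(s,t)=t^k\int_M|\nabla^\varepsilon P_{t-s}\nu_s|\,d^{-m}$, and recall that $2k=m+\varepsilon$.

Suppose $s\le t/2$. Since $\nu_s(M)=0$,
$$\nabla^\varepsilon P_{t-s}\nu_s(y)=\int\big(\nabla_y^\varepsilon h_{t-s}(z,y)-\nabla_y^\varepsilon h_{t-s}(x,y)\big)\,d\nu_s(z).$$
Integrate the derivative in the first variable along a minimizing geodesic from $x$ to $z$. By (2.1) and (2.4),
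$$J(s,t)\le Ct^{-1/2}\int d(x,z)\,d|\nu_s|(z)\le C\sqrt{s/t}\;\mathcal A(s).$$

If $t/2<s<t$, then (2.1) and (2.4) give directly
$$J(s,t)\le Ct^k(t-s)^{-\varepsilon/2}\int d^{-m}\,d|\nu_s|\le C\Big(\frac s{t-s}\Big)^{\varepsilon/2}\mathcal A(s).$$

In both cases $J(s,t)\le C\sqrt{s/(t-s)}\,\mathcal A(s)$. Since $\int_s^\infty\sqrt{s/(t-s)}\,dt/t=\pi$, Fubini's theorem and (3.2) finish the proof. ∎

Define
$$K(x,y)=\frac1{\Gamma(k)}\int_0^1t^{k-1}\nabla_y^\varepsilon h_t(x,y)\,dt,\qquad Tf(x)=\int_MK(x,y)\cdot f(y)\,dy.$$
Here $K$ and $f$ are scalar for even $m$ and vector valued for odd $m$. By (2.1),
$$|K|\le Cd^{m-n}e^{-cd^2},\qquad|\nabla_xK|\le Cd^{m-n-1}.\tag{3.3}$$
Let $\Psi(\lambda)=e^{-\lambda}\sum_{i<k}\lambda^i/i!$, so that
$$\frac1{\Gamma(k)}\int_0^1t^{k-1}e^{-t\lambda}\,dt=\lambda^{-k}\big(1-\Psi(\lambda)\big).\tag{3.4}$$
Thus $u=T\nabla^mu+\Psi(L)u$ for $u\in C_c^\infty(M)$. By (2.1),
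$$|u(x)|\le\int_M|K(x,y)|\,|\nabla^mu(y)|\,dy+C\|u\|_p.\tag{3.5}$$

On $B(x,1)$ define the model kernel and its energy:
$$K_0(x,\cdot)=\frac{c_m\,d^{m-n}}{\Theta(d)}(-\nabla d)^\varepsilon,\qquad I(x,r)=\int_{r<d<1}|K_0|^q\,dy.$$

**Proposition 6.** *Uniformly in $x\in M$ and $0<r\le1$,*
$$\int_{B(x,1)}|K-K_0|\,d^{-m}\,dy\le C,\tag{3.6}$$
$$\beta\int_{d\ge r}|K|^q\,dy=\beta I(x,r)+O(1)=n\log\frac1r+\Lambda(x,r)+O(1).\tag{3.7}$$

*Proof.* A Gamma integral gives
$$\frac1{\Gamma(k)}\int_0^\infty t^{k-1}\nabla^\varepsilon Z_t\,dt=c_md^{m-n}(-\nabla d)^\varepsilon .$$
The part $t>1$ of this integral is bounded on $B(x,1)$. By Proposition 5, (3.6) therefore reduces to
$$\int_0^1\int_{B(x,1)}\Big(\frac{\sqrt t}d\Big)^mG_t\,\big|N(t)-\Theta(d)\big|\,dy\,\frac{dt}t\le C.\tag{3.8}$$

Put $\overline\Theta(r)=\Theta(\min(r,1))$. Bounded variation and Fubini's theorem give
$$\int_0^\infty|\overline\Theta(\lambda r)-\overline\Theta(r)|\,\frac{dr}r\le C|\log\lambda|\qquad(\lambda>0).\tag{3.9}$$
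Integration by parts in the radius gives $N(t)=\int_0^\infty\Theta(\lambda\sqrt t)\,\omega(\lambda)\,d\lambda$, where
$$\omega(\lambda)=\tfrac12b_n(4\pi)^{-n/2}\lambda^{n+1}e^{-\lambda^2/4}$$
is a probability density. Replacing $\Theta$ by $\overline\Theta$ changes this integral by $O(t)$. So (3.9) yields
$$\int_0^1|N(t)-\Theta(\sqrt t)|\,\frac{dt}t\le C.$$
Now use polar coordinates with $d=\lambda\sqrt t$, and apply (3.9) again. The left side of (3.8) is at most
$$C\int_0^\infty\lambda^{n-m-1}e^{-c\lambda^2}(1+|\log\lambda|)\,d\lambda<\infty.$$
This proves (3.6).

On $B(x,1)$ we have $\big||K|^q-|K_0|^q\big|\le Cd^{-m}|K-K_0|$, because $(n-m)(q-1)=m$. With (3.3) and (3.6), this gives the first equality in (3.7). Since $V(x,\rho)=b_n\rho^n\Theta(\rho)$,
$$\beta_{n,m}I(x,r)=n\int_r^1\Theta^{-\gamma}\,\frac{d\rho}\rho+\int_r^1\Theta^{-q}\,d\Theta .$$
The last integral is bounded, which gives the second equality. ∎

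## 4. The upper bound in (1.1)

The level-set counting in the next lemma follows the Garsia–Adams scheme [A]. Adams inequalities under integral hypotheses on the kernel were developed in [MQ1]. We give a self-contained version that tracks the constant. Write $\langle g,f\rangle=\int gf$.

**Lemma 7.** *Let $f\ge0$ with $\|f\|_p\le1$. Let $\varphi,\ell:[0,\infty)\to[0,\infty)$ be measurable, with $\ell(t)-\ell(s)\ge t-s$ for $s<t$. Assume:*

1. *Whenever $\varphi(s)>0$, there is $g_s\ge0$ with $\varphi(s)\le\langle g_s,f\rangle$ and $\|g_s\|_q^q\le\ell(s)$.*
2. *Whenever $s<t$ and $\varphi(s)\varphi(t)>0$, there is $w\ge0$ with*
$$\varphi(t)\le\ell(s)^{1/q}+\langle w,f\rangle,\qquad\|g_s+\eta w\|_q^q\le\ell(s)+A\eta^q(t-s)\quad(0\le\eta\le1).$$

*Then $\varphi^q\le\ell$ and $\int_0^\infty e^{\varphi^q-\ell}\,dt\le C(p,A)$.*

*Proof.* Hölder's inequality gives $\varphi^q\le\ell$. For $\lambda\ge1$ let $X_\lambda=\{\ell-\varphi^q\le\lambda\}$. Take $s<t$ in $X_\lambda$ with $s\ge2\lambda$ and $\delta:=t-s\ge2\lambda$. Put $l=\ell(s)\ge s$. Then $\varphi(s)^q\ge l-\lambda>0$ and $\varphi(t)^q\ge l+\delta/2$.

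Choose $\eta=(\lambda/\delta)^{1/q}$. Pairing $g_s+\eta w$ with $f$ gives
$$(l-\lambda)^{1/q}+\eta\langle w,f\rangle\le(l+A\lambda)^{1/q}.$$
Hence $\langle w,f\rangle\le C\lambda^{1/p}\delta^{1/q}l^{-1/p}$. On the other hand,
$$\langle w,f\rangle\ge(l+\delta/2)^{1/q}-l^{1/q}\ge c\,\delta\,(l+\delta)^{-1/p}.$$
Together these give $l\delta/(l+\delta)\le C\lambda$.

So any two points $s<t$ of $X_\lambda$ satisfy $\min(s,t-s)\le C'\lambda$. It follows that $|X_\lambda|\le2C'\lambda$. The integral is at most $\sum_{\lambda=1}^\infty e^{1-\lambda}|X_\lambda|\le C$. ∎

For a kernel $H$ and a set $E$ of finite positive volume $|E|$, put
$$H_s=H\,\mathbf 1_{\{d(x,y)\ge e^{-s/n}\}},\qquad[H]_E(y)=\frac1{|E|}\int_EH(x,y)\,dx.$$

**Lemma 8.** *Suppose $0\le H\le A\,d(x,y)^{m-n}$ and $\int H_s(x,y)^q\,dy\le s+B$ for all $x$ and $s\ge0$. Let $0\le s\le t$, $|E|\ge e^{-s}$ and $|E'|\ge e^{-t}$. Put $g=[H]_E$ and $w=[H-H_s]_{E'}$. Then, for $0\le\eta\le1$,*
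$$\|[H_s]_{E'}\|_q^q\le s+B,\qquad\|g+\eta w\|_q^q\le s+B+C+C\eta^q(t-s),$$
*where $C$ depends only on $n$ and $A$.*

*Proof.* Jensen's inequality gives the first claim. It also gives $\|[H_s]_E\|_q^q\le s+B$ and $\|[H_t-H_s]_{E'}\|_q^q\le C(t-s)$.

We have $H_s\le Ae^{s/q}$. The integral of $H-H_s$ in either variable is at most $Ce^{-s/p}$. Hence
$$g\le Ce^{s/q},\qquad\|[H-H_s]_E\|_1\le Ce^{-s/p},\qquad\|w\|_1\le Ce^{-s/p}.$$
Since $(q-1)/q=1/p$, convexity gives
$$\|g\|_q^q\le\|[H_s]_E\|_q^q+q\int g^{q-1}[H-H_s]_E\le s+B+C.$$
Likewise $\int g^{q-1}w\le C$.

The same $L^\infty$ and $L^1$ bounds for $(t,E')$ give $\|[H-H_t]_{E'}\|_q^q\le C$. So $\|w\|_q^q\le C(1+t-s)$. Finally apply $(a+b)^q\le a^q+Ca^{q-1}b+Cb^q$ with $a=g$ and $b=\eta w$. ∎

**Proof of the upper bound.** Assume $\Lambda<\infty$. By (3.3) and (3.7), Lemma 8 applies to $H=\beta^{1/q}|K|$ with $B=\Lambda+C$.

Let $u$ be admissible in $S_m(\theta,\tau)$. Put $f=|\nabla^mu|/\|\nabla^mu\|_p$, with $f=0$ if $\nabla^mu=0$. Let $U=\int H(\cdot,y)f(y)\,dy$, which lies in $L^p$ by Schur's test. By (3.5) and Hölder's inequality in $\mathbb R^2$,
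$$\beta|u|^q\le\big(\|\nabla^mu\|_p\,U+C\|u\|_p\big)^q\le U^q+C.\tag{4.1}$$

Let $\varphi(t)=U^*(e^{-t})$, where $U^*$ is the decreasing rearrangement. If $\varphi(t)>0$, the set $E_t=\{U\ge\varphi(t)\}$ satisfies $e^{-t}\le|E_t|<\infty$. Averaging over it gives $\varphi(t)\le\langle[H]_{E_t},f\rangle$. By Lemma 8, the hypotheses of Lemma 7 hold with
$$g_s=[H]_{E_s},\qquad w=[H-H_s]_{E_t},\qquad\ell(t)=t+B+C.$$
Therefore $\int_0^1e^{U^*(a)^q}\,da\le Ce^\Lambda$.

The set $\{|u|\ge\tau^{-1/p}\}$ has volume at most $1$. By (4.1), it contributes at most $Ce^\Lambda$ to $\int\Phi(\beta|u|^q)$. On its complement $\Phi(\beta|u|^q)\le C|u|^p$. Since $\Lambda\ge0$, we conclude that $S_m(\theta,\tau)\le Ce^\Lambda$. ∎

## 5. The lower bound in (1.1)

Fix $\psi$ such that $s\mapsto\psi(s^2)$ is a Schwartz function with Fourier transform supported in $[-1,1]$, and $\psi(\lambda)=1+O(\lambda^k)$ at $0$. To obtain one, take an even Schwartz function with this Fourier support and value $1$ at $0$, and multiply it by a Taylor polynomial of its reciprocal.

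By the Paley–Wiener theorem and finite propagation speed [CGT], the operators $\psi(L)$ and $L^{-i}(1-\psi(L))$, $0\le i\le k$, enlarge supports by distance at most $1$.

**Lemma 9.** *Let $x\in M$, $0<r<1$ and $I=I(x,r)$. There is $u$ in the closure of $C_c^\infty(M)$ such that*
$$\|\nabla^mu\|_p^p\le I+C,\qquad\|u\|_p\le C,\qquad u\ge I-C\ \text{ on }B(x,r/2).$$

*Proof.* Let $f=|K_0|^{q-2}K_0\,\mathbf 1_{\{r<d<1\}}$. Then $|f|\le Cd^{-m}$ and $\|f\|_p^p=I$.

Write $f=\nabla^\varepsilon F$. Here $F=f$ for even $m$. For odd $m$, $F$ is the radial Lipschitz primitive vanishing for $d\ge1$. In both cases $F$ is bounded, is supported in $\overline B(x,1)$, and satisfies $\|F\|_1\le C$. Define
$$u=L^{-j}(1-\psi(L))F.$$
Then $u$ is supported in $\overline B(x,2)$, and $\nabla^mu=f-\nabla^\varepsilon\psi(L)F$. By (3.4), $Tf=L^{-j}(1-\Psi(L))F$. The function $\lambda^{-j}(\Psi-\psi)$ is bounded and rapidly decreasing. So (2.3) gives
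$$|u-Tf|\le C,\qquad|\nabla^mu-f|\le C.$$
By local elliptic regularity and mollification, $u$ lies in the closure of $C_c^\infty(M)$.

Since $|f|^{p-1}\le Cd^{m-n}$,
$$\|\nabla^mu\|_p^p\le I+C\int|f|^{p-1}+C\le I+C.$$
By (2.1) and (2.4),
$$|Tf|\le C\int_0^1t^{m/2}(d+\sqrt t)^{-m}\,\frac{dt}t\le C(1+|\log d|),$$
so $\|u\|_p\le C$.

Finally, (3.6) gives $Tf(x)=I+O(1)$. On $B(x,r/2)$, (3.3) gives
$$|\nabla Tf|\le C\int_{r<d<1}d^{-n-1}\le C/r.$$
Hence $u\ge I-C$ on that ball. ∎

By (3.7), $I\ge c\log(1/r)-C$. So $I$ is large for $r\le r_0$, with $r_0$ independent of $x$. For such $r$ and a suitable $C$, the function $\tilde u=u/(I+C)^{1/p}$ is admissible. On $B(x,r/2)$ it satisfies
$$\beta\tilde u^q\ge\beta\,\frac{(I-C)^q}{(I+C)^{q-1}}\ge\beta I-C'.\tag{5.1}$$
By (3.7), $S_m(\theta,\tau)\ge c\,r^ne^{\beta I}\ge c\,e^{\Lambda(x,r)}$. For $r_0\le r\le1$ we have $\Lambda(x,r)\le\Lambda(x,r_0)+C$. Taking the supremum completes the proof of (1.1). ∎

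## 6. Proofs of Theorem 1 and Corollary 2

We now drop the assumption $V(x,1)\ge v$.

**Lemma 10.** *Suppose $\mathrm{Ric}\ge-(n-1)$, and $\|u\|_{\bar p}\le A(\|\nabla^mu\|_p+\|u\|_p)$ on $C_c^\infty(M)$ for some finite $\bar p>p$. Then $V(x,1)\ge v(n,\bar p,A)>0$ for all $x$.*

*Proof.* Let $V=V(x,1)$ and $u=\psi(L)\mathbf 1_{B(x,1)}$. This function is smooth and supported in $\overline B(x,2)$. By (2.2) and volume comparison, $|u|+|\nabla^mu|\le C(n)$.

The difference $\mathbf 1_{B(x,1)}-u$ is the Laplacian of a compactly supported function, so $\int u=V$. Hölder's inequality and the hypothesis give
$$cV^{1/\bar p}\le\|u\|_{\bar p}\le CAV^{1/p}.$$
Since $\bar p>p$, this bounds $V$ below. ∎

**Proof of Theorem 1.** First, either finiteness condition forces $\inf_xV(x,1)>0$.

* If $S_m(\theta,\tau)<\infty$, one term of $\Phi$ gives the hypothesis of Lemma 10 with $\bar p=q\lceil p\rceil$.
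* If $D(\theta)<\infty$, use $\Theta_x(r)\le\Theta_x(1)r^{-n}$ for $r\le1$. It gives $D(\theta)\ge\frac\theta{2n}\log\frac{\theta}{2\Theta_x(1)}$.

So (1.1) applies, and it remains to compare $\Lambda$ with $D(\theta)$. Since $c\le\Theta_x\le C$, we have $\Lambda\le CD(\theta)$.

Conversely, replacing $\Theta_x$ by $\widetilde\Theta_x$ changes the integrals defining $D$ and $\Lambda$ by $O(1)$. By monotonicity, the set $\{r\le1:\widetilde\Theta_x(r)<\theta\}$ is empty or an interval with right endpoint $1$. On it,
$$(\theta/\widetilde\Theta_x)^\gamma-1\ge c\,(\theta-\widetilde\Theta_x).$$
Hence $D(\theta)\le C\Lambda+C$. ∎

**Proof of Corollary 2.** By monotonicity, $\theta_*$ exists and equals $\sup_r\inf_x\widetilde\Theta_x(r)$.

If $\theta<\theta_*$, the integrand of $D(\theta)$ vanishes for small $r$, uniformly in $x$. If $\theta>\theta'>\theta_*$, then for each $r$ there is $x$ with $\widetilde\Theta_x\le\theta'$ on $[r,1]$. So $D(\theta)\ge(\theta-\theta')\log(1/r)-C$ for every $r$. This proves part 1.

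Part 2 holds because $D$ involves neither $m$ nor $\tau$.

For part 3 we use the theorem of Anderson–Cheeger [AC]. Under lower bounds on the Ricci curvature and the injectivity radius, every ball of a fixed radius carries coordinates in which the metric is uniformly elliptic and uniformly $C^{1/2}$. Normalizing the metric to the identity at the centre gives
$$\Theta_x(r)\ge1-Cr^{1/2}\qquad(x\in M,\ r\le1).\tag{6.1}$$
Thus $D(1)<\infty$. ∎

## 7. Proof of Theorem 3

Let $a=\theta_0^{1/(n-1)}$. Take $\xi_i,\delta_i\in(0,\frac12]$ tending to $0$, and put $a_i=a(1-\xi_i)$. Let $\chi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\chi(s)=s$ near $0$ and $\chi$ constant on $[1,\infty)$. Consider the smoothed cone
$$dr^2+\phi_i(r)^2g_{S^{n-1}},\qquad\phi_i(r)=a_ir+(1-a_i)\,\delta_i\,\chi(r/\delta_i).$$

Since $\phi_i''\le0$ and $0<\phi_i'\le1$, it has nonnegative sectional curvature. Its asymptotic volume ratio is $a_i^{n-1}$. After dividing distances by $\delta_i$, these cones have uniformly bounded geometry. Hence at every point $x$ of the cone, and at its tip $o$,
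$$\Theta_x(r)\ge\max\{a_i^{n-1},\,1-Cr/\delta_i\},\qquad\Theta_o(r)\le a_i^{n-1}+C\delta_i/r.\tag{7.1}$$

Choose disjoint balls $B(x_i,5)$ in $X$. On each, use a fixed cutoff to interpolate between $\phi_i$ for $r\le3$ and the original warping function ($r$ or $\sinh r$) for $r\ge4$. The resulting metric is bi-Lipschitz to that of $X$ and has sectional curvature bounded below.

Let $r\le1$. If $d(x,x_i)\le2$, then $B(x,r)$ lies in the $i$-th cone, and (7.1) applies. At all other points the geometry is uniformly bounded, so $\Theta_x(r)\ge1-Cr$. It follows that $\theta_*=a^{n-1}=\theta_0$. Splitting the integral defining $D$ at $r=\delta_i$ gives
$$c\,\sup_i\xi_i\log\frac1{\delta_i}-C\le D(\theta_0)\le C\sup_i\xi_i\log\frac1{\delta_i}+C.$$

Take $\delta_i=e^{-1/\xi_i}$ for the first metric and $\delta_i=e^{-1/\xi_i^2}$ for the second. In both cases $1-\Theta_{x_i}(\sqrt{\delta_i})\ge\xi_i-C\sqrt{\delta_i}$. This violates (6.1), so the injectivity radius is zero. ∎

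**Remark.** For $X=\mathbb H^n$ these manifolds have positive Cheeger constant. The second one shows that the endpoint exponent, which is included in the statement of [B, Theorem A], needs an additional hypothesis.

## 8. Proof of Theorem 4

Inequality (1.2), including its constant, is invariant under rescaling the metric.

**Sufficiency.** Let $\theta\le\mathrm{AVR}$. Every rescaling of $M$ satisfies $\mathrm{Ric}\ge0$, $V(x,1)\ge b_n\theta$ and $\Lambda=0$. Let $\|\nabla^mu\|_p\le1$, and rescale so that $\|u\|_p=1$. Put $f=|\nabla^mu|$.

Define $K^R$ as $K$, but with the time integral taken over $(0,R^2)$. Applying (3.3), (3.5) and (3.7) at scale $R$ gives
$$|K^R|\le Cd^{m-n}e^{-cd^2/R^2},\qquad|u(x)|\le\int|K^R|\,f\,dy+CR^{-m},$$
$$\beta\int_{d\ge r}|K^R|^q\,dy\le n\log\frac Rr+C\qquad(r\le R).$$

We let the scale grow with the level. Put $R_t=(1+t)^{1/n}$ and $H^{(t)}=\beta^{1/q}|K^{R_t}|$. This kernel satisfies the hypotheses of Lemma 8 with $B=\log(1+t)+C$. With $C_1,C_2$ large, set
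$$\varphi(t)=\big(\beta^{1/q}u^*(e^{-t})-C_1(1+t)^{-1/p}\big)_+,\qquad\ell(t)=t+\log(1+t)+C_2,$$
$$E_t=\{|u|\ge u^*(e^{-t})\},\qquad g_t=[H^{(t)}]_{E_t}.$$
Hypothesis 1 of Lemma 7 holds by Lemma 8.

For hypothesis 2, take $w=w_1+w_2$, where
$$w_1=[H^{(s)}-H^{(s)}_s]_{E_t},\qquad w_2=\beta^{1/q}\big[\,|K^{R_t}-K^{R_s}|\,\big]_{E_t}.$$
Then $g_t\le[H^{(s)}_s]_{E_t}+w$, so $\varphi(t)\le\ell(s)^{1/q}+\langle w,f\rangle$. Lemma 8 bounds $\tilde g=g_s+\eta w_1$ by
$$\|\tilde g\|_q^q\le s+\log(1+s)+C+C\eta^q(t-s).$$
The rescaled form of (2.1) gives $|K^{R_t}-K^{R_s}|\le C(d+R_s)^{m-n}e^{-cd^2/R_t^2}$. Therefore
$$w_2\le CR_s^{m-n},\qquad\|w_2\|_q^q\le C\Big(1+\log\frac{R_t}{R_s}\Big)\le C(1+t-s).$$

Let $b=\max(1,q-1)$, so that $1\le b<q$. For $y,z\ge0$,
$$(y+z)^q\le y^q+Cy^bz^{q-b}+Cz^q.$$
Jensen's inequality gives
$$\int\tilde g^{\,b}\le C\sup_x\int H^{(s)}(x,y)^b\,dy\le CR_s^{\,n-(n-m)b}.$$
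Since $(n-m)q=n$, it follows that $\int\tilde g^{\,b}w_2^{q-b}\le C$. Hence
$$\|g_s+\eta w\|_q^q\le\ell(s)+C\eta^q(t-s)$$
when $C_2$ is large enough. Lemma 7 now gives
$$\int_0^\infty\frac{e^{\varphi(t)^q-t}}{1+t}\,dt\le C.$$

Put $Y(t)=\beta u^*(e^{-t})^q$. Since $\varphi^q\le\ell\le C(1+t)$, we have $Y\le\varphi^q+C$. Considering the cases $Y\le t/2$ and $Y>t/2$ separately gives
$$\frac{e^Y}{1+Y}\le e^{t/2}+\frac{2e^Y}{1+t}.$$
So $\int_0^\infty e^{Y-t}(1+Y)^{-1}dt\le C$. This bounds the integral in (1.2) over $\{|u|\ge1\}$, a set of volume at most $1$. Elsewhere the integrand is at most $C|u|^p$.

**Necessity and sharpness.** Suppose (1.2) holds with denominator $1+|u|^{\kappa q}$, where $0<\kappa\le1$. The integrand dominates $c|u|^{q\lceil p\rceil}$. So Lemma 10 applies to every rescaling of $M$ with the same constant, and $\mathrm{AVR}>0$. The constants of Lemma 9 are then uniform over all rescalings.

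Fix $x$ and a small $r$. Divide distances by a number $R$ so large that (3.7) gives
$$\beta I(x,r)=(\theta/\mathrm{AVR})^\gamma\,n\log\frac1r+O(1).$$
The function $\tilde u$ in (5.1) satisfies $\|\nabla^m\tilde u\|_p\le1$ and $\|\tilde u\|_p^p\le C/I$. Inserting it into the inequality gives $r^ne^{\beta I}I^{-\kappa}\le C/I$. That is,
$$r^{\,n(1-(\theta/\mathrm{AVR})^\gamma)}\Big(\log\frac1r\Big)^{1-\kappa}\le C .$$
Letting $r\to0$ shows that $\theta\le\mathrm{AVR}$, and that $\kappa=1$ when $\theta=\mathrm{AVR}$. ∎
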